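# Classification of Gaussian Random Fields Quasi-Invariant under Diffeomorphism Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffeomorphism group of the circle preserves the measure class of a family of fractional Gaussian fields. We show that these fields have no analogue in higher dimensions. On a closed connected manifold of dimension at least two, we determine all Gaussian measures on distributions that are quasi-invariant under volume-preserving diffeomorphisms. Apart from constant fields, each is equivalent to a multiple of white noise, possibly with a prescribed spatial average. Nothing is assumed about the covariance beyond continuity, and a local version holds on open manifolds. It follows that a generic volume-preserving deformation of any other Gaussian field is detected with certainty from one realization. It also follows that no Fock representation of the scalar field in two or more space dimensions implements the spatial diffeomorphisms. On the circle, we prove that the fractional fields essentially exhaust the possibilities.

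## 1 Introduction

Gaussian random fields are usually defined with the help of a metric, and it is natural to ask how much of that metric a realization remembers. This paper concerns the deformation model

$$\phi^g(x)=\phi(g(x)),\qquad x\in M. \tag{1}$$

Here $M$ is a $d$-dimensional manifold, $\phi$ is a Gaussian random distribution on $M$ with law $\mu$, and $g$ is a diffeomorphism. Let $\mu^g$ be the law of $\phi^g$. By the Feldman–Hájek theorem, $\mu^g$ and $\mu$ are either equivalent or mutually singular. We call $\mu$ *quasi-invariant* under a group if they are equivalent for every $g$ in the group.

Quasi-invariance matters in three subjects.

- In representation theory, a quasi-invariant measure gives a unitary representation of the group on $L^2(\mu)$.
- In spatial statistics, (1) is the deformation model of Sampson and Guttorp (1992). Singularity means that the deformation can be detected without error from one realization.
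- In quantum field theory, the same Hilbert–Schmidt condition on covariances decides whether a symmetry acts unitarily on Fock space (Shale 1962).

For $d=1$ there is a rich supply of examples. Neretin (1987, 1994, 1997) constructed quasi-invariant actions of the diffeomorphism group of the circle on fractional Gaussian fields. These constructions belong to his theory of almost invariant structures, which produces many unitary representations of that group. For $d\ge2$, the classical quasi-invariant measures are Poisson measures (Vershik, Gelfand and Graev 1975), and the evident Gaussian example is white noise. The question is whether there are other Gaussian examples.

The negative results known to us each start from a specified class of covariances. Anderes and Stein (2008) and Anderes and Chatterjee (2009) recover deformations of isotropic planar fields with a prescribed local behavior. Bolin and Kirchner (2023) characterize equivalence among fields whose covariances are powers of elliptic operators. Torre and Varadarajan (1999) show that spatial diffeomorphisms are not unitarily implemented in the standard Fock representation of the Klein–Gordon field when space has dimension at least two. These results leave open whether some other covariance, or some other Fock representation, could succeed. We know of no earlier answer.

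An arbitrary covariance presents two difficulties. The first is that it has no symbol. It may be degenerate, nonstationary and nonlocal, so functions with distant supports or frequencies need not be nearly uncorrelated. Even multiplication by a cutoff function is not known to be bounded. The second is that a covariance can differ from white noise by a slowly varying factor at high frequency. Such a factor is invisible in every scaling limit.

Our main contribution is a complete classification that overcomes both difficulties. The proof has two new steps.

First, we manufacture a symbol from the group action. On a thin solid torus, a twist acts on each nonzero angular Fourier mode as multiplication by a phase. Subtracting an antipodal copy of a test function removes the zero mode. Multiplication operators are then bounded, and the differenced covariance is comparable to a weighted Fourier norm.

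Second, we show that the weight is bounded above and below. A bounded twist shifts the transverse frequency of the $k$th mode by an amount of order $k$, while the resulting changes in log-variance are square summable in $k$. A random path to infinity in frequency space therefore has finite total variation in log-variance.

Differencing away a nuisance component and accumulating squared high-frequency discrepancies are familiar devices in fixed-domain asymptotics; see Anderes (2010) and, for localized Fourier coefficients, Pillai (2026). We also use three standard tools: the Baire category theorem, averaging over a compact group, and Hardy's inequality.

Section 2 treats volume-preserving deformations. Section 3 treats the full diffeomorphism group, the circle and Fock representations. Section 4 discusses what remains open. All proofs are in the Supplementary Material that follows it.

## 2 General Theory for Volume-Preserving Deformations

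Write $\mathcal D(U)=C_c^\infty(U)$, and let $\|\cdot\|$ be the $L^2$ norm. Real bilinear forms are extended to Hermitian forms on complex test functions, and $C(u)$ stands for $C(u,u)$.

**Assumption 1.** $M$ is a connected smooth manifold without boundary, of dimension $d\ge2$, with a smooth positive density $dx$. The measure $\mu$ is a Gaussian measure on real distributions on $M$. Its mean $m$ and covariance $C$ are continuous on $\mathcal D(M)$.

Let $\mathcal G$ be the group generated by the flows of smooth divergence-free vector fields that are compactly supported in coordinate balls.

**Assumption 2.** The measure $\mu$ is quasi-invariant under $\mathcal G$.

Assumption 2 involves only local incompressible flows. It does not require any uniformity or continuity in $g$. The following examples illustrate its scope.

**Example 1.** White noise $W$ has covariance $\|u\|^2$. If $M$ is closed, put $W_0=W-W(1)/\mathrm{vol}(M)$. The laws of $W$, of $W_0$, and of a constant function with a Gaussian value are invariant under all volume-preserving diffeomorphisms.

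**Example 2.** On a closed Riemannian manifold, the Whittle–Matérn field has covariance operator $(\alpha^2-\Delta)^{-s}$, with $\alpha,s>0$.

**Example 3.** On the flat torus, consider the stationary field whose $k$th Fourier coefficient has variance $\{\log(2+|k|)\}^{\alpha}$, with $\alpha\ne0$. A linear change of frequency alters this variance only by a relative amount $O(1/\log|k|)$.

We compare covariances as follows. Let $F,F'$ be positive semidefinite forms on a vector space, with the same null space. Suppose that on the Hilbert space completion for $F$ we have $F'(u,v)=F((I+S)u,v)$, where $S$ is Hilbert–Schmidt and $I+S$ is invertible. We then set

$$\rho(F,F')=\|\log(I+S)\|_{\rm HS}.$$

In all other cases we set $\rho(F,F')=\infty$.

The Feldman–Hájek theorem (Bogachev 1998, Sections 2.7 and 6.4) states that Gaussian measures with parameters $(m,C)$ and $(m',C')$ are equivalent if and only if, for some $K$,

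$$\rho(C,C')<\infty\quad\text{and}\quad |m(u)-m'(u)|^2\le K\,C(u)\ \text{ for all }u. \tag{2}$$

Otherwise they are mutually singular.

Put $g\cdot u=u\circ g^{-1}$ and $C^g(u)=C(g\cdot u)$. For volume-preserving $g$, this is the covariance of $\mu^g$. We call a continuous real positive semidefinite form $C$ *admissible* if

$$\ell(g):=\rho(C,C^g)<\infty\qquad\text{for every }g\in\mathcal G .$$

Our first theorem identifies the size of an admissible form.

**Theorem 1 (Local Dichotomy).** *Let $M$ be as in Assumption 1 and let $C$ be admissible. Then exactly one of the following holds.*

*(i) $C(u)=b^2\left|\int u\,dx\right|^2$ for some $b\ge0$.*

*(ii) Every point has a neighborhood $U$ and a constant $K$ such that $K^{-1}\|u\|^2\le C(u)\le K\|u\|^2$ for all $u\in\mathcal D(U)$.*

Theorem 1 is the main step, and it already excludes Examples 2 and 3. Once $C$ is comparable to the $L^2$ norm, the remaining problem is linear. Let $\delta$ denote the kernel of the identity on $L^2(M,dx)$.

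**Proposition 1.** *In case (ii) of Theorem 1, the distribution kernel of $C$ is $c\,\delta+k$, where $c>0$ is a constant and $k\in L^2_{\rm loc}(M\times M)$.*

**Theorem 2 (Classification).** *Suppose that Assumptions 1 and 2 hold. Then exactly one of the following holds.*

*(i) The field is almost surely a constant function.*

*(ii) The covariance is as in Proposition 1, and $m\in L^2_{\rm loc}(M)$. On every relatively compact open set $U$ with $\overline U\neq M$, the law of $\phi$ is equivalent to that of $\sqrt c\,W$.*

*If $M$ is closed, then in case (ii) the measure $\mu$ is equivalent either to the law of $\sqrt c\,W$ or to the law of $a+\sqrt c\,W_0$ for some $a\in\mathbb R$. Conversely, every measure in this list is quasi-invariant under all volume-preserving diffeomorphisms.*

On a closed manifold, then, every quasi-invariant Gaussian measure is equivalent to an invariant one. For all other Gaussian measures, singularity is typical. Let $\mathrm{SDiff}_0(M)$ be the identity component of the volume-preserving diffeomorphism group, with the $C^\infty$ topology.

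**Corollary 1.** *Suppose that Assumption 1 holds, $M$ is closed, and $\mu$ is not in the list of Theorem 2. Then $\mu^g$ and $\mu$ are mutually singular for all $g$ in a dense $G_\delta$ subset of $\mathrm{SDiff}_0(M)$.*

## 3 The Full Diffeomorphism Group

### 3.1 Fields of Arbitrary Weight

A field of weight $\lambda\in\mathbb R$ transforms by

$$\phi\mapsto J_g^{\lambda}\,(\phi\circ g),$$

where $J_g>0$ is the Jacobian of $g$ with respect to $dx$. Functions have weight $0$ and densities have weight $1$. White noise is invariant in weight $1/2$.

**Theorem 3 (Dimension at Least Two).** *Suppose that Assumption 1 holds and $\phi$ is not almost surely zero. Suppose that $\mu$ is quasi-invariant, in weight $\lambda$, under the flows of all compactly supported vector fields. Then either $\lambda=0$ and the field is constant, or $\lambda=1/2$ and case (ii) of Theorem 2 holds. In the second case, if $M$ is closed, $\mu$ is equivalent to the law of $\sqrt c\,W$.*

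The circle behaves differently. Let $\mu_{\lambda,c}$ be the centered stationary Gaussian measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with

$$C(e^{ik\theta})=c\,(1+|k|)^{2\lambda-1},\qquad k\in\mathbb Z .$$

**Theorem 4 (The Circle).** *A Gaussian measure with continuous mean and covariance on $\mathbb T$ is quasi-invariant in weight $\lambda$ under the orientation-preserving diffeomorphisms if and only if one of the following holds.*

*(i) The field is zero, or $\lambda=0$ and the field is constant.*

*(ii) The measure is equivalent to $\mu_{\lambda,c}$ for some $c>0$.*

*(iii) $\lambda=1$, and the measure is equivalent to the law of $a+\phi-\phi(1)/2\pi$, where $a\in\mathbb R$ and $\phi$ has law $\mu_{1,c}$.*

The construction of such measures is due to Neretin. What Theorem 4 adds is that the list is complete. Every weight thus carries an infinite-dimensional quasi-invariant Gaussian measure when $d=1$, whereas only weight $1/2$ does when $d\ge2$.

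### 3.2 Fock Representations

Let $V$ be the space of pairs $(u,v)$, where $u$ is a real test density and $v$ is a real test function on $M$. Give $V$ the symplectic form $\int(uv'-u'v)$. The scalar field is smeared with $u$ and its momentum with $v$.

A Fock representation of the Weyl algebra of $V$ is the representation defined by a pure quasi-free state. Such a state is specified by a positive definite quadratic form $\mathsf s$ on $V$. We assume that $\mathsf s$ is continuous, that is, that the two-point function is a distribution.

We use the following form of Shale's theorem (Shale 1962; Wald 1994, Section 4.4). If the Fock representations defined by $\mathsf s$ and $\mathsf s'$ are unitarily equivalent, then $\rho(\mathsf s,\mathsf s')<\infty$.

**Corollary 2.** *Let $M$ be connected with $d\ge2$. There is no such Fock representation in which the flows of all compactly supported vector fields on $M$ are unitarily implemented.*

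This extends the obstruction of Torre and Varadarajan (1999) from the standard Fock representation on a flat torus to all Fock representations on all manifolds of dimension at least two.

## 4 Discussion

In dimension at least two, a Gaussian field whose measure class forgets all incompressible deformations must be constant or locally equivalent to white noise. The Gaussian assumption is essential, since Poisson measures are invariant under these deformations. We leave three extensions open.

First, we have treated only scalar densities. Tensor fields admit further examples, such as the invariant random one-form $dW$, and multiplication operators are not bounded for its covariance.

Second, one may replace $\mathcal G$ by the Hamiltonian group of a symplectic manifold. Theorem 2 covers surfaces. In higher dimensions our twists are generally not symplectic.

Third, Corollary 2 concerns pure quasi-free states. Mixed states satisfy a different equivalence criterion, which we have not analyzed.

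---

# Supplementary Material

Section S1 derives Theorem 2 and Corollary 1 from Theorem 1 and Proposition 1. Sections S2 and S3 prove those two results. Sections S4 and S5 prove the results of Section 3.

We write $a\lesssim b$ if $a\le Kb$ for a constant $K$ independent of the test functions and frequencies involved. We write $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. Let $\mathbb B_r$ be the ball of radius $r$ about $0$ in $\mathbb R^d$, and put $e_\xi(x)=e^{i\xi\cdot x}$ and $\tau_tu=u(\cdot-t)$.

A *volume chart* is a chart in which $dx$ is a constant multiple of Lebesgue measure. Such charts exist at every point. We fix the compact set

$$\mathcal K=\{A\in \mathrm{SL}_d(\mathbb R):\|A\|\le8,\ \|A^{-1}\|\le8\}.$$

It is closed under inverses and transposes. Since $d\geq2$, any two nonzero vectors whose lengths have ratio in $[1/4,4]$ are related by an interior point of $\mathcal K$.

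We use four standard properties of $\rho$.

**(R1)** If $F$ and $F'$ have the same null space, then $\rho(F,F')$ is the supremum of $\rho(F|_E,F'|_E)$ over finite-dimensional subspaces $E$ on which $F$ is definite.

**(R2)** The function $\rho$ is symmetric and satisfies the triangle inequality. It does not increase under pullback by a linear map. Its square is additive over finite direct sums that are orthogonal for both forms.

**(R3)** If $\rho(F,F')\le K$, then $e^{-K}F\le F'\le e^KF$ and $\|S\|_{\rm HS}\le Ke^K$.

**(R4)** If $\rho(F,F_t)\le K$ for all $t$, then any probability average of the $F_t$ is at finite distance from $F$.

In finite dimensions, $\rho$ is the affine-invariant metric on positive definite matrices (Bhatia 2007, Chapter 6), and it decreases under restriction by Cauchy interlacing. The min–max principle gives (R1), and hence (R2) in general. Property (R3) follows from the definition. For (R4), the averaged operator $S$ is Hilbert–Schmidt and satisfies $I+S\ge e^{-K}I$.

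By (R2), $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$.

## S1 Proof of Theorem 2 and Corollary 1

*Proof of Theorem 2.* By (2), the form $C$ is admissible.

**The mean.** The form $C'=C+m\otimes m$ is also admissible. Indeed, (2) gives $|m(g\cdot u)-m(u)|^2\lesssim C(u)$, so $C'^g\asymp C'$ for each $g\in\mathcal G$. The difference $C'^g-C'$ is the sum of $C^g-C$ and a $C'$-bounded form of finite rank. Since $C\le C'$, this difference is Hilbert–Schmidt relative to $C'$.

Apply Theorem 1 to $C'$. In either case $C'$ is locally bounded by the squared $L^2$ norm, so $m\in L^2_{\rm loc}$.

Suppose that $C$ is in case (i) of Theorem 1. Then $C'$ has finite rank, so it is in case (i) too. Hence $m$ vanishes on test functions of integral zero, and the field is constant.

**The null space.** Now suppose that $C$ is in case (ii). By Proposition 1, $C$ extends to compactly supported $L^2$ functions. The inequalities $C^g\le e^{\ell(g)}C$ extend by density.

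Let $u$ be such a function with $C(u)=0$. Let $g\in\mathcal G$ be supported in a neighborhood $U$ as in Theorem 1(ii). Then $g\cdot u-u$ is a null vector of $C$ in $L^2(U)$, so it is zero. Thus $Xu=0$ for every divergence-free field $X$ supported in a small coordinate ball. By Lemma S.2 below, these include fields equal to any given coordinate vector field near the center of a volume chart. Hence $u$ is locally constant, and therefore constant.

**Equivalence.** Let $U$ be relatively compact with $\overline U\ne M$. On $L^2(U)$, the form $C$ is given by $c(I+S)$ with $S$ Hilbert–Schmidt. This operator is injective, because $L^2(U)$ contains no nonzero function that is constant on $M$. It is therefore invertible, and (2) gives equivalence with $\sqrt c\,W$ on $U$.

If $M$ is closed, the null space in $L^2(M)$ is either zero or the constants. If it is zero, the same argument gives equivalence with $\sqrt c\,W$. If it is the constants, apply the argument on the subspace of functions of integral zero. This gives equivalence with $a+\sqrt c\,W_0$, where $a=m(1)/\mathrm{vol}(M)$.

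The converse holds because each listed measure is equivalent to an invariant one. ∎

*Proof of Corollary 1.* Let $F_n$ be the set of $g\in\mathrm{SDiff}_0(M)$ such that

$$e^{-n}C\le C^g\le e^nC,\qquad \rho(C,C^g)\le n,\qquad |m(g\cdot u-u)|^2\le nC(u)\ \text{ for all }u.$$

By (R1), each $F_n$ is closed. By (2), their union is the subgroup preserving the class of $\mu$.

If some $F_n$ had an interior point, this subgroup would be open. It would then be the whole connected group, contrary to Theorem 2. Hence every $F_n$ is nowhere dense. The Baire category theorem and the Feldman–Hájek theorem finish the proof. ∎

## S2 Proof of Theorem 1 and Auxiliary Lemmas

### S2.1 Uniform Bounds

**Lemma S.1.** *Let $E$ be a Fréchet space. Let $z\mapsto g_z$ be a homomorphism from $(E,+)$ into the invertible linear maps of $\mathcal D(M)$, with $z\mapsto g_z\cdot u$ continuous for each $u$. If $\ell(g_z)<\infty$ for all $z$, then $\ell(g_z)$ is lower semicontinuous. Moreover, there is a neighborhood of $0$ such that $\ell(g_z)$ is bounded on each of its multiples.*

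*Proof.* Lower semicontinuity follows from (R1). By the Baire category theorem, one of the closed sets $\{z:\ell(g_z)\le n\}$ has an interior point. Symmetry and subadditivity give a bound near $0$. Subadditivity then gives a bound on every multiple of that neighborhood. ∎

In particular, $\ell$ is bounded on compact time intervals of each flow.

**Lemma S.2.** *Fix a ball about the origin in a volume chart.*

*(a) Every divergence-free affine vector field agrees near the origin with a divergence-free field supported in the ball.*

*(b) If $C$ is admissible, there are $\varepsilon>0$ and $K$ with the following property. Every map $x\mapsto Ax+b$ with $A\in\mathcal K$ and $|b|\le\varepsilon$ agrees on $\mathbb B_\varepsilon$ with some $g\in\mathcal G$ that is supported in the ball and satisfies $\ell(g)\le K$.*

*Proof.* For (a), write the contraction of the field with the volume form as $d\alpha$, where $\alpha$ is a $(d-2)$-form. Then multiply $\alpha$ by a cutoff function.

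For (b), fix a basis $X_i$ of $\mathfrak{sl}_d(\mathbb R)$. By connectedness and compactness, every $A\in\mathcal K$ is a product of a bounded number of factors $\exp(tX_i)$ with $|t|\le1$. The translation by $b$ is a product of $d$ coordinate translations. Replace these finitely many vector fields by the fields in (a). If $\varepsilon$ is small, the resulting product of flows is unchanged on $\mathbb B_\varepsilon$. Lemma S.1 bounds $\ell$ on each factor. ∎

### S2.2 Fourier Modes on a Solid Torus

Fix a point of $M$. Inside a coordinate ball we choose a solid torus

$$\Theta=\mathbb T\times(-2,2)^{d-1},$$

with coordinates $(\theta,y)$, such that the given point is $(0,0)$ and $dx$ is a constant multiple of $d\theta\,dy$.

To construct it, take a volume chart in which the point is $(r_0,0,\dots,0)$, with $r_0>0$ small. Let $\theta$ be the polar angle of $(x_1,x_2)$. Let $y$ be a large multiple of $(x_1^2+x_2^2-r_0^2,x_3,\dots,x_d)$.

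Put $Y=(-1,1)^{d-1}$ and $L=[-3/2,3/2]^{d-1}$. For a real smooth function $\psi$ supported in $L$, the twist

$$t_\psi(\theta,y)=(\theta-\psi(y),y)$$

belongs to $\mathcal G$. Fix such a function $\psi_0$ that equals $1$ on $Y$.

By Lemma S.1 and (R4), the average

$$\frac1{2\pi}\int_0^{2\pi}C^{t_{s\psi_0}}\,ds$$

is at finite distance from $C$. It is therefore admissible, and it is comparable to $C$. For the local conclusions of this section we may replace $C$ by this average. Then $C$ is invariant under rotations of $\theta$ on $\mathcal D(\mathbb T\times Y)$. Consequently, if $u=\sum_k e^{ik\theta}u_k(y)$, then

$$C(u)=\sum_{k\in\mathbb Z}C_k(u_k),\qquad C_k(v):=C(e^{ik\theta}v). \tag{S.1}$$

For real $\psi$ supported in $L$, define

$$\ell_k(\psi)=\rho\big(C_k,\ C_k(e^{i\psi}\,\cdot)\big),$$

where both forms are taken on $\mathcal D(Y)$. This is even and subadditive in $\psi$.

The twist $t_\psi$ multiplies the $k$th mode by $e^{ik\psi}$. By (R2) and Lemma S.1, there is an integer $q$ such that, for every $N$,

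$$\sum_k\ell_k(k\psi)^2\le\ell(t_\psi)^2\le K_N\qquad\text{whenever }\|\psi\|_{C^q}\le N. \tag{S.2}$$

Put $\psi_1=y_1\psi_0$ and $\gamma_k=\sup_{|t|\le9|k|}\ell_k(t\psi_1)$.

**Lemma S.3.** *(a) Uniformly in $k\ne0$, for all smooth complex $h$ and all $v\in\mathcal D(Y)$,*

$$C_k(hv)\lesssim\|h\|_{C^q(L)}^2\,C_k(v).$$

*(b) $\sum_{k\ne0}\gamma_k^2<\infty$.*

*Proof.* (a) Applying (S.2) to $\psi/k$ gives $\ell_k(\psi)\le K_1^{1/2}$ whenever $\|\psi\|_{C^q}\le1$ and $k\ne0$.

Let $h$ be real, supported in $L$, and of sufficiently small $C^q$ norm. Then $\psi=\arcsin h$ is supported in $L$ and has $C^q$ norm at most $1$. Since $h=(e^{i\psi}-e^{-i\psi})/2i$, property (R3) gives $C_k(hv)\lesssim C_k(v)$. For general $h$, multiply by $\psi_0$, separate real and imaginary parts, and use homogeneity.

(b) For $|s|\le9$ and $0\le\sigma\le1$, subadditivity gives

$$\ell_k(ks\psi_1)\le\ell_k(k(s+\sigma)\psi_1)+\ell_k(k\sigma\psi_1).$$

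Square this and integrate over $\sigma$ to obtain

$$\gamma_k^2\le4\int_{-10}^{10}\ell_k(k\sigma\psi_1)^2\,d\sigma .$$

Now sum over $k$ and use (S.2). ∎

### S2.3 The Antipodal Difference

Use $x=(\theta,y)$ as a volume chart near $(0,0)$, and $(\theta-\pi,y)$ as a volume chart near $(\pi,0)$. The unit balls of these two charts are disjoint. For $u\in\mathcal D(\mathbb B_1)$, let $u^\pi(\theta,y)=u(\theta-\pi,y)$, and define

$$B(u)=C(u-u^\pi)=4\sum_{k\ {\rm odd}}C_k(u_k). \tag{S.3}$$

The zero mode, to which Lemma S.3 does not apply, is absent from (S.3).

Apply Lemma S.2(b) in both charts at once. There is $\varepsilon>0$ such that, as forms on $\mathcal D(\mathbb B_\varepsilon)$,

$$\rho(B,B^g)\le K\qquad\text{for } g(x)=Ax+b,\ \ A\in\mathcal K,\ \ |b|\le\varepsilon. \tag{S.4}$$

By (S.3) and Lemma S.3(a), multiplication by functions of $y$ is bounded for $B$. Let

$$R(x_1,x_2,x_3,\dots)=(x_2,-x_1,x_3,\dots).$$

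Conjugating by $R$ and using (S.4) shows that multiplication by functions of $x_1$ is bounded as well. Thus, for $u\in\mathcal D(\mathbb B_\varepsilon)$,

$$B\big(h_1(x_1)h_2(y)u\big)\lesssim\|h_1\|_{C^q}^2\|h_2\|_{C^q}^2\,B(u), \tag{S.5}$$

where the norms are taken over fixed compact sets.

Choose $r<\varepsilon/4$ and a product bump function $\chi$ that is supported in $\mathbb B_{\varepsilon/4}$ and equals $1$ on $\mathbb B_{2r}$. Define

$$f(\xi)=B(\chi e_\xi),\qquad\xi\in\mathbb R^d .$$

By (S.5),

$$f(\xi+\zeta)\lesssim(1+|\zeta|)^{4q}f(\xi). \tag{S.6}$$

In particular, either $f\equiv0$ or $f(\xi)\gtrsim(1+|\xi|)^{-4q}$.

**Lemma S.4.** *For $u\in\mathcal D(\mathbb B_r)$,*

$$B(u)\asymp\int f(\xi)\,|\hat u(\xi)|^2\,d\xi .$$

*Proof.* Put $\Phi(t)=\chi\,u(\cdot+t)$. This is a smooth compactly supported function of $t$ with values in the Hilbert space defined by $B$. Its Fourier transform in $t$ is $\hat u(\xi)\chi e_\xi$. Plancherel's theorem gives

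$$\int B(\Phi(t))\,dt=(2\pi)^{-d}\int f(\xi)|\hat u(\xi)|^2\,d\xi .$$

The integrand on the left vanishes for $|t|>\varepsilon/2$. By (S.4) and (S.5), it is always $\lesssim B(u)$. For $|t|\le r$ it equals $B(\tau_{-t}u)$, which is $\asymp B(u)$ by (S.4). ∎

### S2.4 The Weight Is Bounded Above and Below

**Lemma S.5.** *Either $f\equiv0$ or $f\asymp1$.*

*Proof.* Assume that $f\not\equiv0$. Fix a nonzero real even function $\omega_1$ such that $\omega(x)=\prod_j\omega_1(x_j)$ belongs to $\mathcal D(\mathbb B_{r/8})$. Put $p(\xi)=B(\omega e_\xi)$.

**Step 1: comparable frequencies.** Lemma S.4 and (S.6) give $B((A\cdot\omega)e_\xi)\asymp f(\xi)$, uniformly in $A\in\mathcal K$. In particular $p\asymp f$.

Since $A\cdot(\omega e_\xi)=(A\cdot\omega)e_{A^{-\mathrm T}\xi}$, the bound (S.4) gives $f(A^{-\mathrm T}\xi)\asymp f(\xi)$. Hence

$$f(\xi')\asymp f(\xi)\qquad\text{whenever }1/4\le|\xi'|/|\xi|\le4. \tag{S.7}$$

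For integers $a,b$, write $P(a,b)=\log p(a,b,0,\dots,0)$.

**Step 2: rotations.** For $n\in\mathbb Z^d$, put $w_n=\omega e_n/\sqrt{p(n)}$. The function $\Omega(\zeta)=(1+|\zeta|)^{2q}|\hat\omega(\zeta)|$ decreases rapidly. Lemma S.4, (S.6) and the Cauchy–Schwarz inequality give, for finite sums,

$$B\Big(\sum_n z_nw_n\Big)\lesssim\int\Big(\sum_n|z_n|\,\Omega(\xi-n)\Big)^2d\xi\lesssim\sum_n|z_n|^2 .$$

Thus $(w_n)$ is a Bessel sequence of unit vectors for $B$.

By (S.4), $B^R=B((I+S)\cdot,\cdot)$ with $S$ Hilbert–Schmidt. Since $R\cdot\omega=\omega$, we obtain

$$\sum_n\Big|\frac{p(Rn)}{p(n)}-1\Big|^2=\sum_n|B(Sw_n,w_n)|^2\le\sum_nB(Sw_n)\lesssim\|S\|_{\rm HS}^2 .$$

The ratios $p(Rn)/p(n)$ are bounded above and below by (S.4). Therefore

$$\sum_{a,b\in\mathbb Z}|P(a,b)-P(b,-a)|^2<\infty. \tag{S.8}$$

**Step 3: transverse shifts.** Let $\omega'(y)=\prod_j\omega_1(y_j)$. Let $c_j$ be the Fourier coefficients of $\omega_1$ on $\mathbb T$. By (S.3),

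$$p(a,b,0,\dots,0)=4\sum_{k\ {\rm odd}}|c_{k-a}|^2\,C_k(\omega'e^{iby_1}). \tag{S.9}$$

Take $a$ large and $|b|,|b'|\le4a$. By continuity of $C$, the quantity $C_k(\omega'e^{iby_1})$ grows at most polynomially in $|k|+|b|$. The coefficients $c_j$ decrease rapidly. So the terms of (S.9) with $|k-a|>\sqrt a$ contribute $O(a^{-N})$ for every $N$. The whole sum is $\gtrsim a^{-4q}$, so their relative contribution is $O(1/a)$.

For the remaining terms, $|b-b'|\le8a\le9k$. Replacing $b$ by $b'$ thus changes the $k$th term by a factor between $e^{-\gamma_k}$ and $e^{\gamma_k}$. It follows that

$$|P(a,b)-P(a,b')|\le\Gamma_a+O(1/a),\qquad \Gamma_a:=\max_{|k-a|\le\sqrt a}\gamma_k. \tag{S.10}$$

**Step 4: a random path.** Choose independent integers $a_n$, with $a_n$ uniform on $[2^n,2^{n+1})$. Each $k$ lies within $\sqrt a$ of at most $O(2^{n/2})$ integers $a$ in this interval. Lemma S.3(b) therefore gives

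$$\mathbb E\,\Gamma_{a_n}^2\lesssim2^{-n/2}.$$

Consider the path

$$(a_n,a_{n+1})\ \longrightarrow\ (a_{n+1},-a_n)\ \longrightarrow\ (a_{n+1},a_{n+2}).$$

By (S.8) and the Cauchy–Schwarz inequality, the first move changes $P$ by $O(2^{-n})$ in mean absolute value. Both $a_n$ and $a_{n+2}$ are at most $4a_{n+1}$, so (S.10) applies to the second move. That move changes $P$ by $O(2^{-n/4})$ in mean absolute value.

These bounds are summable in $n$. Hence $P(a_n,a_{n+1})$ converges to a finite limit almost surely.

We have found frequencies $\xi_n$ with $2^{n+1}\le|\xi_n|\le2^{n+3}$ and $f(\xi_n)\asymp1$. By (S.7), $f\asymp1$ outside a bounded set. By (S.6), the same holds inside it. ∎

### S2.5 Completion of the Proof of Theorem 1

Let $u\in\mathcal D(\mathbb B_r)$ and $|t|\le\varepsilon$. Apply Lemma S.2(b) in the first chart only. This gives $g\in\mathcal G$, with $\ell(g)$ bounded, such that $g\cdot(u-u^\pi)=\tau_tu-u^\pi$. Subtracting the two differences gives

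$$C(u-\tau_tu)\lesssim B(u). \tag{S.11}$$

**Case $f\equiv0$.** Lemma S.4 and (S.11) give $C(u-\tau_tu)=0$. Differentiating in $t$ gives $C(\partial_ju)=0$ for all $j$. Every test function of integral zero on a ball is the divergence of a vector field compactly supported in that ball. So $C$ vanishes on all such functions in $\mathcal D(\mathbb B_r)$.

**Case $f\asymp1$.** Here $B(u)\asymp\|u\|^2$. Rotation invariance gives $B(u)\le4C(u)$, which is the required lower bound on $C$.

For the upper bound, let $w$ be a smooth probability density supported in $\mathbb B_\varepsilon$. Then

$$C(u)^{1/2}\le\int w(t)\,C(u-\tau_tu)^{1/2}\,dt+C(w*u)^{1/2}\lesssim\|u\|.$$

The first term is bounded by (S.11). The second is bounded by continuity of $C$, since every $C^j$ norm of $w*u$ is $\lesssim\|u\|$.

Each point of $M$ therefore has a neighborhood of one of these two types. Neighborhoods of different types cannot intersect. Since $M$ is connected, only one type occurs.

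The second type gives case (ii). For the first type, a partition of unity and connectedness express every test function of integral zero as a finite sum of such functions supported in these neighborhoods. Hence $C$ vanishes on all test functions of integral zero, which is case (i). ∎

## S3 Proof of Proposition 1

Let $T$ be the distribution kernel of $C$. By a partition of unity, $C(u)\lesssim\|u\|^2$ on $\mathcal D(U)$ for every relatively compact open set $U$. A form that is Hilbert–Schmidt relative to $C$ is therefore Hilbert–Schmidt on $L^2(U)$. By (R3),

$$T(gx,gy)-T(x,y)\ \text{ is bounded in }L^2(U\times U)\text{ as $g$ ranges over }\{\ell(g)\le K\}. \tag{S.12}$$

**Away from the diagonal.** Take disjoint volume charts about two distinct points, and apply Lemma S.2(b) in each. By (S.12), $T(x+s,y+t)-T(x,y)$ is locally bounded in $L^2$, uniformly for small $s,t$. Average against a smooth probability density in $(s,t)$. This shows that $T$ differs from a smooth function by an $L^2$ function. Hence $T$ is in $L^2_{\rm loc}$ off the diagonal.

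**Reduction to one variable.** In a volume chart, put $\widetilde T(y,z)=T(y+z,y)$ for small $y,z$. Let $w$ be a smooth probability density with small support, and define the distribution

$$\kappa(z)=\int w(y)\,\widetilde T(y,z)\,dy .$$

As distributions near the origin,

$$\widetilde T(y,z)-\kappa(z)=\int w(y+t)\big\{\widetilde T(y,z)-\widetilde T(y+t,z)\big\}\,dt .$$

By Lemma S.2(b) and (S.12), the right side is in $L^2$. In particular, $\kappa$ is in $L^2_{\rm loc}$ on a punctured neighborhood of $0$.

The same two results show that $\widetilde T(Ay,Az)-\widetilde T(y,z)$ is bounded in $L^2$ near the origin, uniformly in $A\in\mathcal K$. Hence so is $\kappa\circ A-\kappa$.

Choose a cutoff $\zeta$ with sufficiently small support that equals $1$ near $0$. Put $\kappa_0=\zeta\kappa$. Then

$$\kappa_0\circ A-\kappa_0=\zeta\,(\kappa\circ A-\kappa)+(\zeta\circ A-\zeta)(\kappa\circ A).$$

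The second term is supported in a fixed annulus. Both terms are therefore bounded in $L^2(\mathbb R^d)$. So the smooth function $\sigma=\hat\kappa_0$ satisfies

$$\sup_{A\in\mathcal K}\int|\sigma(A\xi)-\sigma(\xi)|^2\,d\xi<\infty. \tag{S.13}$$

**A Hardy inequality.** Choose $A$ from normalized Haar measure on $\mathcal K$. The map $A\mapsto A\xi$ is a submersion for $\xi\neq0$. By compactness, rotation invariance and scaling, the law of $A\xi$ has density $\gtrsim|\xi|^{-d}$ on $\{1/4\le|\xi'|/|\xi|\le4\}$.

Let $S_j=\{2^j\le|\xi|<2^{j+1}\}$ for $j\geq0$. Averaging (S.13) over $A$ gives

$$\sum_{j\ge0}2^{-jd}\iint_{(S_j\cup S_{j+1})^2}|\sigma(\xi)-\sigma(\xi')|^2\,d\xi\,d\xi'<\infty .$$

If $\sigma_j$ is the average of $\sigma$ over $S_j$, it follows that

$$\sum_j\int_{S_j}|\sigma-\sigma_j|^2<\infty,\qquad\sum_j2^{jd}|\sigma_{j+1}-\sigma_j|^2<\infty .$$

Thus $\sigma_j$ converges to a limit $c'$, and

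$$2^{jd/2}|\sigma_j-c'|\le\sum_{i\ge j}2^{-(i-j)d/2}\;2^{id/2}|\sigma_{i+1}-\sigma_i| .$$

The right side is square summable in $j$ by Young's inequality. Hence $\sigma-c'\in L^2(\mathbb R^d)$. Equivalently, $\kappa$ is a multiple of the Dirac mass plus an $L^2$ function near $0$.

**Conclusion.** Near each point of the diagonal, $T-c\,\delta$ is in $L^2$ for some constant $c$. This constant is unique, because $\delta$ is not locally square integrable. It is therefore locally constant, and hence constant on $M$. Finally, test $C$ on an orthonormal sequence supported in a small neighborhood. The lower bound in Theorem 1(ii) gives $c>0$. ∎

## S4 Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3.* The group $\mathcal G$ acts in the same way in every weight, so Theorem 2 applies. Fix a compactly supported flow map $g$ whose Jacobian is not constant.

In case (i), $\phi$ equals a random constant $Z$ that is nonzero with positive probability. The transformed field is $ZJ_g^\lambda$. By equivalence it must also be constant almost surely. Hence $\lambda=0$.

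In case (ii), the transformed covariance has kernel $cJ_g^{2\lambda-1}\delta$ plus a function in $L^2_{\rm loc}$. By (2), its difference from the original covariance is locally Hilbert–Schmidt on $L^2$. A nonzero multiplication operator is not compact, so $J_g^{2\lambda-1}\equiv1$. Hence $\lambda=1/2$.

It remains to exclude the class of $a+\sqrt c\,W_0$ when $M$ is closed. In this class $\phi(1)$ is deterministic. For the transformed field, the same observable equals $\phi((J_g\circ g^{-1})^{-1/2})$. Its variance is positive, because this test function is not constant. The two laws are therefore singular. ∎

*Proof of Corollary 2.* Suppose that such a representation exists. For every flow map $g$, the representations defined by $\mathsf s$ and by its transform $\mathsf s^g$ are unitarily equivalent. Hence $\rho(\mathsf s,\mathsf s^g)<\infty$.

Restrict $\mathsf s$ to the pairs $(u,0)$. By Minlos's theorem, this restriction is the covariance of a centered Gaussian field of weight $0$. By (R2) and (2), the law of that field is quasi-invariant. Theorem 3 shows that the field is constant. Its covariance then has rank at most one, which contradicts positive definiteness of $\mathsf s$. ∎

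## S5 Proof of Theorem 4

Test functions have weight $\nu=1-\lambda$. In this section, $g\cdot u$ and $C^g$ refer to that action. Write $e_k=e^{ik\theta}$.

**Smoothing.** Suppose that the measure is quasi-invariant. By Lemma S.1, applied to finitely many one-parameter subgroups, $\ell$ is bounded on compact subsets of the Möbius group $\mathrm{PSL}_2(\mathbb R)$.

Choose a smooth compactly supported probability density $w$ on this group that is right-invariant under rotations. By (R4), we may replace $C$ by $\int w(h)C^h\,dh$. The new form is rotation invariant, so

$$C(u)=\sum_kf(k)|u_k|^2$$

for an even sequence $f\ge0$.

Its derivative along a Möbius flow is an integral of the original forms $C^h$ against a derivative of $w$. That derivative has integral zero. By (R3), the derivative of the new form is therefore Hilbert–Schmidt relative to $C$.

**The null space.** The null space of $C$ is closed and invariant under all flows. It is therefore invariant under their generators $e_k\mapsto i(k+\nu n)e_{k+n}$.

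Let $Z=\{k:f(k)=0\}$. If $k\in Z$ and $l\notin Z$, then $(1-\nu)k+\nu l=0$. Since $Z=-Z$, this forces $(1-\nu)k=\nu l=0$. There are thus only four possibilities:

- $Z=\mathbb Z$;
- $Z=\mathbb Z\setminus\{0\}$ and $\lambda=0$;
- $Z=\{0\}$ and $\lambda=1$;
- $Z=\emptyset$.

**The spectrum.** Consider the last two possibilities. Up to sign, the Möbius vector field $2\sin\theta\,\partial_\theta$ acts by

$$e_k\mapsto(k+\nu)e_{k+1}-(k-\nu)e_{k-1}.$$

The normalized $(k,k+1)$ entries of the derivative of $C$ are square summable. That is,

$$\sum_{k\ge1}\frac{\{(k+\nu)f(k+1)-(k+1-\nu)f(k)\}^2}{f(k)f(k+1)}<\infty .$$

For large $k$, put $r_k^2=(k+\nu)f(k+1)/\{(k+1-\nu)f(k)\}$ with $r_k>0$. The display says that $k(r_k-r_k^{-1})$ is square summable. Hence so is $k\log r_k$. Since $1-2\nu=2\lambda-1$, we obtain

$$\log f(k+1)-\log f(k)=\frac{2\lambda-1+\eta_k}{k},\qquad\sum_k\eta_k^2<\infty .$$

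Summation gives, for some $c>0$,

$$\log f(k)=\log c+(2\lambda-1)\log(1+k)-\sum_{j\ge k}\frac{\eta_j}{j}+O(1/k).$$

The last two terms are square summable by the dual form of Hardy's inequality. So $C$ is at finite distance from the covariance in (ii) or (iii).

**The mean.** As in Section S1, the preceding analysis also applies to $C+m\otimes m$. If $C$ has finite rank, so does this form, and we obtain (i).

Otherwise, $|m(u)|^2\lesssim\sum_k(1+|k|)^{2\lambda-1}|u_k|^2$. By (2), the mean can be removed without changing the measure class, except for its zero mode when $Z=\{0\}$. This gives (ii) or (iii).

**Sufficiency.** Case (i) is clear. The covariance of $\mu_{\lambda,c}$ is a classical pseudodifferential operator of order $2\lambda-1$. Its principal symbol is a constant multiple of $|\xi|^{2\lambda-1}$.

Under $u\mapsto(g')^\nu u\circ g$, the change-of-variables formula (Hörmander 1985, Section 18.1) multiplies this symbol by $(g')^{2\nu-1}(g')^{2\lambda-1}=1$. The relative change of the covariance therefore has order $-1$, and so is Hilbert–Schmidt on the circle. The two forms are comparable, because diffeomorphisms act boundedly and invertibly on Sobolev spaces. By (2), the measures in (ii) are quasi-invariant.

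In (iii), the same argument applies on test functions modulo constants. The mean changes by $a(g'-1)$, which is smooth and has integral zero, so (2) holds again. ∎
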